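# Chiral damping at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an open quantum system, the non-Hermitian skin effect can produce a one-way wavefront that separates algebraic from exponential damping. This chiral damping was established for free fermions. We prove that in the lossy Su-Schrieffer-Heeger chain with $0<t_1<t_2$ it survives a Hubbard interaction of any sign and strength. Starting from the filled state, the density of the periodic chain is bounded above and below by constant multiples of $t^{-1/2}$. In the open chain the wavefront moves at exactly the velocity $t_1$, independently of the interaction and the loss rate, and its width is at most $t^{1/2+\epsilon}$ for every $\epsilon>0$. Underlying these results is an emergent light cone that drifts with the front and widens only diffusively. The full Lindblad dynamics is treated without perturbation theory or truncation.

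---

The non-Hermitian skin effect (NHSE), in which bulk eigenstates accumulate at a boundary [1,2], has consequences for the relaxation of open quantum systems. Song, Yao, and Wang [3] found a free-fermion chain whose damping is algebraic with periodic boundaries and eventually exponential with open ones. The two regimes are separated by a moving wavefront, a phenomenon they named chiral damping. Later work addressed relaxation times [4], exact solutions [5], and the role of undamped momenta [6].

The theory of Ref. [3] rests on a closed equation for two-point functions. Interactions destroy this closure, and their effect was left open there. When gain and loss are both present, second-order perturbation theory [7] and exact numerics [8] find that interactions can gap the periodic chain. For spin chains with loss alone, simulations and kinetic theories find departures from the free power law [9,10], including a decay $1/(\sqrt t\ln t)$ [11]. Two-body loss [12], bound pairs [13], and the solvable Hatsugai-Kohmoto interaction [14] have also been studied. To our knowledge, neither the power law nor the wavefront has been established for a many-body state with short-range interactions.

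In this Letter we establish both for the lossy chain of Ref. [3], at every value of the Hubbard interaction.

***Model.—*** The chain has cells $x=1,\dots,L$, each with sites $A$ and $B$, and

$$H=\sum_x\big(t_1c^\dagger_{xA}c_{xB}+t_2c^\dagger_{xB}c_{x+1,A}+\text{H.c.}\big)+V,\qquad V=U\sum_x n_{xA}n_{xB}.\tag{1}$$

Define $a_x=(c_{xA}-ic_{xB})/\sqrt2$ and $b_x=(c_{xB}-ic_{xA})/\sqrt2$. The $a$ modes are lossy:

$$\dot\rho=\mathcal L\rho=-i[H,\rho]+\gamma\sum_x\big(2a_x\rho a_x^\dagger-\{a_x^\dagger a_x,\rho\}\big),\qquad\gamma>0 .\tag{2}$$

At $U=0$ this is the model of Ref. [3] with $\gamma_l=\gamma$ and $\gamma_g=0$. Its damping matrix depends only on $\gamma_l+\gamma_g$, so all the free damping phenomena are present.

In the $(a,b)$ basis, $V=U\sum_xn_{xa}n_{xb}$. Hopping and loss are described by

$$h_{\rm eff}(k)=\begin{pmatrix}g-i\gamma&f\\ f&-g\end{pmatrix},\qquad f=t_1+t_2\cos k,\quad g=t_2\sin k .\tag{3}$$

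We also regard $f$ and $g$ as real-space matrices, with $e^{ik}$ acting as $\psi_x\to\psi_{x+1}$.

Unless stated otherwise, $0<t_1<t_2$ and $U$ is any real number. Then $f$ has two simple zeros $\pm k_0$. At these momenta the $b$ mode is dark, and both have velocity

$$v=-t_2\cos k_0=t_1 .$$

We write $n_x(t)$ for the mean particle number in cell $x$. Positive constants $c,C$ may depend on $t_1,t_2,\gamma,U$, but not on $L$ or the initial state. The symbol $O(t^{-\infty})$ denotes decay faster than every power, with the same uniformity.

***Periodic chain.—*** Start from the completely filled state, and let $n(t)$ be the limit of $n_x(t)$ as $L\to\infty$.

**Theorem 1.** *For every $U$ and all sufficiently large $t$,*

$$c\,t^{-1/2}\le n(t)\le C\,t^{-1/2}.\tag{4}$$

Thus the free exponent is exact and has no logarithmic correction. This is not enforced by a conservation law, since for $U\neq0$ collisions scatter particles out of the dark modes.

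The proof is in the Supplemental Material. The upper bound follows from the Pauli principle, because surviving particles must crowd near $\pm k_0$. For the lower bound, we show that at late times only a vanishing fraction of the loss involves two particles in one cell. The effect of late collisions is then summable. Early collisions are not weak. We control them by conditioning on a local record of quantum jumps, of fixed positive probability, that leaves dark particles inside an otherwise empty interval.

***Chiral damping.—*** We next consider the open chain. Behind the front, a bound holds for a much larger class of interactions.

**Theorem 2.** *Let $t_1>0$, let $t_2$ be arbitrary, and let $V$ be any real function of the occupations $n_{xA},n_{xB}$. For every initial state of the open chain and every $\theta>0$,*

$$\sum_{y\le x}n_y(t)\le\coth\theta\;e^{2\theta x-\lambda(\theta)t},\qquad \lambda(\theta)=\gamma-|\gamma\cosh\theta-2t_1\sinh\theta| .\tag{5}$$

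*Proof.* Following the imaginary gauge transformation [1,15], set

$$W=\sum_xe^{-2\theta x}\big(e^{\theta}n_{xA}+e^{-\theta}n_{xB}\big).$$

The weights agree across each $t_2$ bond, so $W$ commutes with these bonds and with $V$. Within a cell, the adjoint Liouvillian $\mathcal L^\dagger$ sends the matrix $m=e^{\theta\sigma_z}$ to

$$i[t_1\sigma_x,m]-\tfrac\gamma2\{1+\sigma_y,m\}=-\gamma m+(2t_1\sinh\theta-\gamma\cosh\theta)\sigma_y .$$

The matrices $m\pm\sigma_y$ have positive trace and zero determinant, so $\pm\sigma_y\le m$. Hence $\mathcal L^\dagger W\le-\lambda(\theta)W$. The claim follows from $\sum_{y\le x}n_y\le e^{2\theta x+\theta}\langle W\rangle$ and $\|W\|\le e^{-\theta}\coth\theta$. ∎

If $\gamma<2t_1$, the choice $\tanh\theta=\gamma/2t_1$ makes $\theta$ the inverse skin depth and gives $\mathcal L^\dagger W=-\gamma W$ exactly. The final decay rate of the particle number is then $\gamma$, the non-Bloch gap of Ref. [3], for every such $V$.

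The front is located by small $\theta$. For $\theta\le\min(1,\gamma/2t_1)$ we have $\lambda(\theta)\ge2v\theta-\gamma\theta^2$. Taking $x=vt-r$ with $r>0$, and $\theta=cr/t$, gives

$$n_x(t)\le C\,(t/r)\,e^{-cr^2/t}.\tag{6}$$

Ahead of the front, we must show that the boundary has not yet been felt. The Lieb-Robinson bound [16] is insufficient, because its cone widens linearly in time. Say that an operator *lives in* a set of cells if it commutes with all $c_j,c_j^\dagger$ outside that set. For operators of even fermion parity this is the usual notion of support. Fix $0<\epsilon<1/2$ and put $r_t=t^{1/2+\epsilon}$.

**Theorem 3.** *Let $vt+r_t\le x\le L-r_t$, and let $Y$ live in cell $x$ with $\|Y\|\le1$. For every $U$ there is an operator $Y'$, living within distance $r_t$ of $x-vt$ and with $\|Y'\|\le1$, such that*

$$\|e^{t\mathcal L^\dagger}Y-Y'\|=O(t^{-\infty}).\tag{7}$$

*The same $Y'$ serves for both boundary conditions and all admissible $L$.*

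Information is known to spread more slowly at low density [17] and under some forms of dissipation [18]. Here loss opens empty intervals. All long-lived particles drift at the same velocity, so these intervals persist in the moving frame and block signals.

Theorems 1–3 give the main result. *For every $U$, the initially filled open chain obeys*

$$n_x(t)=\begin{cases}O(t^{-\infty}), & x\le t_1t-t^{1/2+\epsilon},\\[2pt] n(t)+O(t^{-\infty}), & t_1t+t^{1/2+\epsilon}\le x\le L-t^{1/2+\epsilon},\end{cases}\tag{8}$$

*where $n(t)$ satisfies Eq. (4).*

By Eq. (6), the decay is exponential on every ray $x/t<t_1$. The velocity $v\approx t_1$, estimated in Ref. [3] for free fermions at small $\gamma$, is therefore exact for all $\gamma$ and $U$. The chain also empties at a sharp time. For fixed $0<\delta<1$ and large $L$, its mean particle number is at least of order $\sqrt L$ at time $(1-\delta)L/t_1$, and is exponentially small in $L$ at time $(1+\delta)L/t_1$.

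***Final remarks.—*** (i) A particle-hole transformation combined with complex conjugation gives the same results for the hole density under pure gain. We make no claim for simultaneous gain and loss. In that case dark particles scatter off a background of finite density, and Refs. [7,8] suggest that the power law is lost.

(ii) There is no conflict with the logarithm of Ref. [11], which was found for spins and bosons. Our proof uses Fermi statistics and the fact that $V$ annihilates every state without $a$ particles.

(iii) Theorem 2 covers extended interactions, potential disorder, and the point $t_1=t_2$. Theorems 1 and 3 are proved only for the Hubbard term with $t_1<t_2$. The prefactor in Eq. (4) is not determined, and our bounds on it are not uniform in $U$.

### References

[1] S. Yao and Z. Wang, Phys. Rev. Lett. **121**, 086803 (2018).
[2] F. K. Kunst, E. Edvardsson, J. C. Budich, and E. J. Bergholtz, Phys. Rev. Lett. **121**, 026808 (2018).
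[3] F. Song, S. Yao, and Z. Wang, Phys. Rev. Lett. **123**, 170401 (2019).
[4] T. Haga, M. Nakagawa, R. Hamazaki, and M. Ueda, Phys. Rev. Lett. **127**, 070402 (2021).
[5] F. Yang, Q.-D. Jiang, and E. J. Bergholtz, arXiv:2203.01333.
[6] W.-T. Xue, Y.-M. Hu, F. Song, and Z. Wang, Phys. Rev. Lett. **128**, 120401 (2022).
[7] H.-R. Wang, Z. Wang, and Z. Wang, arXiv:2411.13661.
[8] R. D. Soares, M. Brunelli, and M. Schirò, arXiv:2505.15711.
[9] S. E. Begg and R. Hanai, arXiv:2307.03714.
[10] A. Marché, H. Yoshida, A. Nardin, H. Katsura, and L. Mazza, arXiv:2601.08606.
[11] R. Daraban, A. Safavi-Naini, J. Schachenmayer, and M. Maghrebi, arXiv:2605.16494.
[12] S. Hamanaka, K. Yamamoto, and T. Yoshida, arXiv:2305.19697.
[13] P. Brighi and A. Nunnenkamp, arXiv:2403.10449.
[14] P. Borchia, J. Knolle, and A. Nunnenkamp, arXiv:2604.07346.
[15] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).
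[16] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); D. Poulin, Phys. Rev. Lett. **104**, 190401 (2010); T. Barthel and M. Kliesch, Phys. Rev. Lett. **108**, 230504 (2012).
[17] X. Chen, Y. Gu, and A. Lucas, arXiv:2007.10352.
[18] B. Descamps, arXiv:1305.6888.
[19] S. Breteaux, J. Faupin, M. Lemm, and I. M. Sigal, arXiv:2207.08991.
[20] C. Villani, *Hypocoercivity*, Mem. Amer. Math. Soc. **202** (2009).
[21] J. Nash, Amer. J. Math. **80**, 931 (1958).

---

# Supplemental Material

## A. Derivation of the local decay estimates

We combine three known devices: moving weights as in propagation estimates [19], a cross term as in hypocoercivity [20], and a frequency splitting as in Nash's argument [21].

Let $\rho(s)\ge0$ solve Eq. (2), with trace at most one. Define the Hilbert-Schmidt vectors

$$\alpha_x=a_x\rho^{1/2},\quad\beta_x=b_x\rho^{1/2},\quad\psi=(\alpha,\beta),\quad\eta_x=(n_{xb}\alpha_x,\;n_{xa}\beta_x).$$

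The double occupancy is $d_x=\|b_x\alpha_x\|^2\le\|\alpha_x\|^2$, and $\langle\psi_x,\eta_x\rangle=\|\eta_x\|^2=2d_x$. For a Hermitian one-body matrix $Q(s)$, Eq. (2) gives

$$\frac d{ds}\langle\psi,Q\psi\rangle=G_Q(\psi)+2U\,{\rm Im}\langle Q\psi,\eta\rangle,\qquad G_Q(\psi)=\langle\psi,\dot Q\psi\rangle+2\,{\rm Im}\langle Q\psi,h_{\rm eff}\psi\rangle .\tag{A1}$$

We use the Pauli principle in the form $\|\sum_jz_jc_j\|=\|z\|_2$.

A *window* with plateau $I$, a real interval, and scale $\ell\ge1$ is the weight

$$w_x(s)={\rm sech}\,[\,{\rm dist}(x-vs,I)/\ell\,].$$

It satisfies $|w'|\le w/\ell$, $|w''|\le w/\ell^2$, and $\sum_xw_x\le CM$, where $M=|I|+\ell$. Write $\langle\psi,\psi'\rangle_w=\sum_xw_x\langle\psi_x,\psi'_x\rangle$ and

$$d_w=\sum_xw_xd_x,\qquad D_0=\|\alpha\|_w^2+\|f\beta\|_w^2,\qquad D=D_0+\frac{\|\psi\|_w^2}{1+s}.$$

We compute on $\mathbb Z$, extending $\psi$ by zero. For a finite chain with either boundary condition, this misses only bounded terms of $h_{\rm eff}\psi$ at cells $0,1,L,L+1$. They add $C\max(w_1,w_L)$ to the rates of change of $E(\psi)$ and $\ln Z$ below. In Sec. B this quantity is $O(e^{-t^\epsilon/2})$, far below the errors retained there. In Sec. C, the only place where part (d) is used, $L\to\infty$ at fixed time and all boundary terms vanish. We therefore omit them.

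**Lemma 1.** *Let $T=\ell^2$, and let $N_I(s)$ count the particles in $I+vs$. For every initial state:*

(a) $\|\psi(s)\|_w^2+\int_0^s\|\alpha\|_w^2\,ds'\le C\|\psi(0)\|_w^2$ *for* $s\le2T$.

(b) $\|\psi(T)\|_w^2+\int_{T/2}^{2T}D\,ds\le CMT^{-1/2}$.

(c) ${\rm Tr}[(3/2)^{N_I(T)}\rho(T)]\le\exp(CMT^{-1/2})$.

(d) $\int_T^{2T}d_w\,ds\le CMT^{-1/2-1/13}$.

*Proof of (a).* For a small $\nu>0$ set

$$Q\psi=w\psi+\tfrac{i\nu}2(wf\beta,\,-fw\alpha),\qquad E(\psi)=\langle\psi,Q\psi\rangle=\|\psi\|_w^2+\nu\,{\rm Im}\langle f\beta,\alpha\rangle_w .$$

Then $w/2\le Q\le2w$. Let $h$ be the Hermitian part of $h_{\rm eff}$. Taylor expansion gives

$$\dot w+i[h,w]=w'(\partial_kh-v)+O(w/\ell^2).$$

The $bb$ entry of $\partial_kh-v$ is exactly $-f$, and every other entry involves an $a$ component. Therefore

$$G_w\le-2\gamma\|\alpha\|_w^2+C\ell^{-1}\|\psi\|_w\sqrt{D_0}+C\ell^{-2}\|\psi\|_w^2 .$$

Under $\dot\psi=-ih_{\rm eff}\psi$ we have $\dot\alpha=-(ig+\gamma)\alpha-if\beta$ and $f\dot\beta=-if^2\alpha+igf\beta$. The cross term thus adds at most $-\nu\|f\beta\|_w^2+C\nu\|\alpha\|_w\sqrt{D_0}$ to $G_Q$. By Young's inequality, for any given $C_0$ and small enough $\nu$,

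$$G_Q(\psi)+C_0\nu\|\alpha\|_w\sqrt{D_0}\le-\tfrac\nu2D_0+C\ell^{-2}\|\psi\|_w^2 .\tag{A2}$$

This holds for any Hilbert-space-valued $\psi$. We take $C_0$ larger than the $\nu$-independent constants multiplying $\nu\|\alpha\|_w\sqrt{D_0}$ below, and then fix $\nu$.

Since $\langle\psi,\eta\rangle_w$ is real, the interaction term in Eq. (A1) is at most $C\nu\sqrt{D_0d_w}\le C\nu\|\alpha\|_w\sqrt{D_0}$. Hence $\dot E\le-\frac\nu2D_0+C\ell^{-2}E$, which integrates to (a).

*Proof of (b).* For $0<\delta\le1$ define the filter $\kappa_\delta=i\delta(f+i\delta)^{-1}$. Its convolution kernel has modulus

$$\delta\,|z|^{|x|}\,\big|(t_1+i\delta)^2-t_2^2\big|^{-1/2},$$

where $|z|<1$ solves $t_2(z+z^{-1})/2=-t_1-i\delta$. The imaginary part of this equation gives $\sinh(-\ln|z|)\ge\delta/t_2$. Since $t_1<t_2$,

$$|\kappa_\delta(x)|\le C\delta e^{-c\delta|x|},\qquad 1-\kappa_\delta=\kappa_\delta f/(i\delta).\tag{A3}$$

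For $\delta\ell\ge C$, the filter is thus bounded in $\|\cdot\|_w$. The Pauli principle gives $\|(\kappa_\delta b)_x\|^2\le C\delta$. Splitting $\beta$ by Eq. (A3), we obtain

$$\delta^2\|\psi\|_w^2\le C(D_0+\delta^3M).$$

This is also true for $\delta>1$, because $\|\psi\|_w^2\le CM$. Insert $\delta^2=C_1/(1+s)$ with $C_1$ large. For $s\le2T$ we have $1+s\le3\ell^2$, and so

$$-\tfrac\nu2D_0+C\ell^{-2}\|\psi\|_w^2+\frac E{1+s}\le-cD+\frac{CM}{(1+s)^{3/2}} .\tag{A4}$$

It follows that $\frac d{ds}[(1+s)E]\le CM(1+s)^{-1/2}$, whence $E\le CM(1+s)^{-1/2}$. Integrating $\dot E\le-cD+CM(1+s)^{-3/2}$ from $T/2$ to $2T$ completes (b).

*Proof of (c).* Put $\mu=(1+s)/(1+T)$ and $P=1+\mu Q$, restricted to the chain. Let $\Gamma(P)$ act as $P^{\otimes n}$ on $n$ particles, and define

$$\Xi=\Gamma(P^{1/2})\rho^{1/2},\qquad Z=\|\Xi\|^2={\rm Tr}[\Gamma(P)\rho].$$

In this part only, redefine $\psi_j=\Gamma(P^{1/2})c_j\rho^{1/2}=\hat c_j\Xi$, where $\hat c_j=\sum_i(P^{-1/2})_{ji}c_i$. We use the identities

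$$\Gamma(P)c_j^\dagger=\sum_iP_{ij}c_i^\dagger\Gamma(P),\qquad \frac d{ds}\Gamma(P)=\sum_{ij}\dot P_{ij}\,c_i^\dagger\Gamma(P)c_j .$$

The jump term of Eq. (2) cancels the loss term arising from the $1$ in $P$, leaving

$$\dot Z=\dot\mu E(\psi)+\mu G_Q(\psi)+2U\,{\rm Im}\sum_x\big\langle(P\hat c)_{xb}(P\hat c)_{xa}\Xi,\;\hat b_x\hat a_x\Xi\big\rangle .$$

Here

$$(P\hat c)_{xa}=(1+\mu w_x)\hat a_x+\tfrac{i\mu\nu}2w_x(f\hat b)_x,\qquad (P\hat c)_{xb}=(1+\mu w_x)\hat b_x-\tfrac{i\mu\nu}2(fw\hat a)_x .$$

The part of the inner product without $\nu$ is real. The rest sums to at most $C\mu\nu\|\alpha\|_w\sqrt{D_0}$. Since $\|P^{-1/2}\|\le1$, Eq. (A4) holds with $M$ replaced by $MZ$. Together with Eq. (A2), this gives

$$\dot Z\le C\mu M(1+s)^{-3/2}Z .$$

Initially $Z\le\det P\le e^{CM/(1+T)}$, so $Z(T)\le e^{CM/\sqrt T}$. Finally, $P(T)\ge1+w/2$, and tensor powers preserve the order of positive operators. This proves (c).

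*Proof of (d).* For bounded $T$ the claim is trivial. For large $T$ set $\delta=T^{-6/13}$, so that $\delta\ell$ is large.

Let $K$ be any matrix with $|K_{xy}|\le C\delta e^{-c\delta|x-y|}$. Split the operator $b_x$ using Eq. (A3) at scale $\delta'=\delta^{1/3}$, and anticommute the second part through $(Ka)_x$. The Pauli principle gives

$$\|b_x(K\alpha)_x\|\le C\sqrt{\delta'}\,\|(K\alpha)_x\|+C\frac{\sqrt\delta}{\delta'}\,\|(\kappa_{\delta'}f\beta)_x\| .$$

Consequently

$$\sum_xw_x\|b_x(K\alpha)_x\|^2\le C\delta^{1/3}D .\tag{A5}$$

Let a tilde denote multiplication by $1-\kappa_\delta$. Equations (A3) and (A5) imply

$$\|\tilde\psi\|_w^2\le C\delta^{-2}D,\qquad d_w\le2\|\tilde\alpha\|_w^2+C\delta^{1/3}D .\tag{A6}$$

The filter commutes with $h_{\rm eff}$, so Eq. (A1) holds with $\tilde\psi,\tilde\eta$ in place of $\psi,\eta$. To bound its interaction term, write

$$\langle\tilde\psi,\tilde\eta\rangle_w=\langle\psi,\eta\rangle_w+\langle K\psi,\eta\rangle_w,\qquad K=w^{-1}(1-\kappa_\delta)^\dagger w(1-\kappa_\delta)-1 .$$

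The first term is real, and this $K$ obeys the kernel bound assumed above. The second term has two components.

- The $a$ component is $\sum_xw_x\langle b_x(K\alpha)_x,b_x\alpha_x\rangle$. By Eq. (A5), its modulus is at most $C\delta^{1/6}D$.
- The $b$ component is $\sum_xw_x\langle(Kb)_x\alpha_x,b_x\alpha_x\rangle$. By the Pauli principle, its modulus is at most $C\delta^{1/2}D$.

The cross term in $Q$ contributes at most $C\nu\sqrt{D_0(\tilde\psi)\,d_w}$. Using Eqs. (A2) and (A6), we find

$$\frac d{ds}E(\tilde\psi)\le-\tfrac\nu4D_0(\tilde\psi)+C\big(\delta^{-2}T^{-1}+\delta^{1/6}\big)D .$$

Both terms in parentheses equal $T^{-1/13}$. Integrate up to $2T$, starting from a time in $[T/2,T]$ at which $D$ does not exceed its mean over that interval. Equation (A6) then yields

$$\int_T^{2T}d_w\,ds\le CT^{-1/13}\int_{T/2}^{2T}D\,ds,$$

and (b) finishes the proof. ∎

## B. Derivation of the diffusive light cone

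We first record two standard facts. Let $\Omega,\rho,\rho'$ be the evolutions of $\Psi\Psi'^\dagger,\Psi\Psi^\dagger,\Psi'\Psi'^\dagger$, respectively. The Kraus representation and the Cauchy-Schwarz inequality give

$$|{\rm Tr}[Y_2^\dagger Y_1\Omega]|^2\le{\rm Tr}[Y_1^\dagger Y_1\rho]\;{\rm Tr}[Y_2^\dagger Y_2\rho'] .\tag{B1}$$

Next, let $Y$ live in an interval, with $\|Y\|\le1$. Let $Y_r(s)$ be its evolution under the terms of $\mathcal L^\dagger$ within distance $r$ of that interval. The terms added in passing from $r$ to $r+1$ annihilate $Y_{r-1}$. Duhamel's formula gives $\|Y_{r+1}-Y_r\|(s)\le C\int_0^s\|Y_r-Y_{r-1}\|\,ds'$, and iteration gives the usual bound [16]

$$\|e^{s\mathcal L^\dagger}Y-Y_r(s)\|\le Ce^{Cs-r}.\tag{B2}$$

*Proof of Theorem 3.* We may assume that $t$ is large. Set $m=\lceil t^{\epsilon/6}\rceil$. We evolve the observable backward from time $t$ to time $\sqrt t$, in steps $s+\Delta\to s$ with $\Delta=s/m^4$. The last step may be shorter.

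Suppose that the approximant $Y$ at time $s+\Delta$ has norm at most one and lives in an interval $I$. On each side of $I-v\Delta$, attach a row of $m$ boxes, each of $\lfloor c_1\sqrt s\rfloor$ cells. Call the enlarged interval $I^+$.

*Most boxes are empty.* Let $\mathcal P_S$ project onto the configurations whose set of nonempty boxes is $S$. Let $\mathcal P$ be the sum of $\mathcal P_S$ over those $S$ with fewer than $m/2$ boxes in each row. Apply Lemma 1(c) to each row with $T=s$. For every initial state and small enough $c_1$,

$${\rm Tr}[(1-\mathcal P)\rho(s)]\le2\,(3/2)^{-m/2}e^{C(c_1m+1)}\le Ce^{-cm}.\tag{B3}$$

Any two sets $S,S'$ occurring in $\mathcal P$ leave a common empty box in each row. Let $x_-$ and $x_+$ be the centers of these two boxes.

*An empty box blocks signals.* Take unit vectors $\phi,\phi'$ in the ranges of $\mathcal P_S,\mathcal P_{S'}$. Apply Lemma 1(a) to each, with the point $x_\pm$ as plateau and $\ell=\sqrt s/m^2$. For elapsed times $s'\le\Delta$, the cells within distance two of $x_\pm+vs'$ have occupation at most $Cte^{-cm^2}$. By Eq. (B1), projecting $e^{s'\mathcal L}(|\phi\rangle\langle\phi'|)$ on both sides onto the vacuum of these cells changes it by at most $Cte^{-cm^2}$ in trace norm.

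Now modify the dynamics in two ways:

- At each time $s'$, delete the two bonds leaving the moving interval $[x_-+vs',\,x_++vs']$.
- Whenever a cell enters this interval at its right end, empty that cell. For each of its modes, use the channel with Kraus operators $c_j$ and $c_jc_j^\dagger$.

Both modifications act trivially on the projected operator. By Duhamel's formula, they change the evolution of $|\phi\rangle\langle\phi'|$ by at most $Ct^2e^{-cm^2}$.

Under the modified backward evolution, $Y$ always lives in the moving interval. Indeed, the adjoint of the emptying channel removes each cell from the support as the interval leaves it. The resulting operator $Y_{S'S}$ lives in $I^+$ and does not depend on $L$ or the boundary condition. With $\bar Y=e^{\Delta\mathcal L^\dagger}Y$, we have shown

$$\|\mathcal P_{S'}(\bar Y-Y_{S'S})\mathcal P_S\|\le Ct^2e^{-cm^2}.\tag{B4}$$

*Iteration.* Let $\mathcal T$ average an operator over conjugation by all unitaries of the fermion algebra outside $I^+$. This map is a contraction onto the operators living in $I^+$. It fixes $Y_{S'S}$ and commutes with multiplication by each $\mathcal P_S$. There are at most $16^m$ pairs $S,S'$, so

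$$\|\mathcal P(\bar Y-\mathcal T\bar Y)\mathcal P\|\le C\,16^m\,t^2e^{-cm^2}.$$

Combining this with Eqs. (B1) and (B3) gives

$$\|e^{s\mathcal L^\dagger}(\bar Y-\mathcal T\bar Y)\|\le Ce^{-cm}.$$

We take $\mathcal T\bar Y$ as the approximant at time $s$. Because $Y_{S'S}$ in Eq. (B4) is the same in every geometry, the approximant constructed in one geometry obeys the same estimate in all the others.

There are $O(m^4\ln t)$ steps, so the total error is $O(t^{-\infty})$. Each step shifts the support by $-v\Delta$ and widens it by $O(m\sqrt s)$. The total widening is $O(m^5\sqrt t)=o(r_t)$. In particular, all plateaus stay at least $r_t/2$ from the ends of the chain while $\ell\le\sqrt t$, as required in Sec. A. The remaining time $\sqrt t$ is handled by Eq. (B2), with $r$ a large multiple of $\sqrt t$. ∎

If $Y$ lowers the total particle number $N$ by one, we may take $Y'$ to do so as well, by averaging over global phase rotations.

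## C. Derivation of the algebraic damping

The limit $n(t)$ exists by Eq. (B2). The upper bound in Theorem 1 is Lemma 1(b) with $|I|=\ell=\sqrt t$, together with translation invariance. It remains to prove the lower bound. We work on a ring and let $L\to\infty$ with all other parameters fixed.

Let $J$ be an interval of $R\ge3$ cells, and define

$$O=R^{-1/2}\sum_{x\in J}e^{-ik_0x}b_x,\qquad\Pi=(-1)^N .$$

Unravel Eq. (2) into quantum jumps, starting from the filled state. Consider the event that, during $[0,\tau]$, each end cell of $J$ emits exactly one particle and each interior cell emits exactly two. Let $p$ be its probability and $\rho_*$ the normalized conditional state.

**Lemma 2.** *For every $R$ there are $\tau,p_0>0$, independent of $L$, such that $p\ge p_0$ and the following hold in $\rho_*$.*

(a) *The mean particle number in $J$ is at most $3$.*

(b) $\sum_{x\in J}\big(|\langle O^\dagger a_x\rangle|+|\langle O^\dagger b_x\rangle-R^{-1/2}e^{ik_0x}|\big)\le1$.

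(c) *If $Y$ lives at distance at least $r\ge1$ from $J$ and lowers $N$ by one, then* $|\langle O^\dagger Y\Pi\rangle|\le e^{-r/2}\|Y\|$.

*Proof.* Let $\mathcal L_{\rm out}$ contain the terms of $\mathcal L$ that do not touch $J$. Expand $p\rho_*$ in a Dyson series around $\mathcal L_{\rm out}$. Each term contains the $2R-2$ prescribed jumps. It also contains factors, on the ket or the bra, of the part of $H-i\gamma\sum_xn_{xa}$ that touches $J$. The terms with $q$ insertions in all have total trace norm at most $(CR\tau)^q/q!$.

The $a$ modes in $J$ initially hold $R$ particles, and each factor adds at most one. So the ket and the bra each need at least $R-2$ factors. With exactly $R-2$, every factor must add such a particle, and every interior cell must be refilled. The factors are therefore $a_x^\dagger(fb)_x$, one for each interior $x$, acting between the two jumps at $x$.

These factors commute with one another and with the jumps in other cells. All the leading insertions commute with $\mathcal L_{\rm out}$. The ket and the bra acquire the same sign from the order of the jumps, so there is no cancellation. In trace norm,

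$$p\rho_*=c_R\tau^{4R-6}\big[e^{\tau\mathcal L_{\rm out}}|\xi\rangle\langle\xi|+O_R(\tau)\big],\qquad c_R>0,$$

where the unit vector $\xi$ is

$$|\xi\rangle\propto\prod_{x\ \rm interior}(fb)_x\prod_{x\in J}a_x\,|{\rm filled}\rangle .$$

The product is nonzero because its factors are linearly independent. It leaves two particles in $J$, which gives (a) for small $\tau$.

Since $f(k_0)=0$, the operator $O^\dagger$ anticommutes with every factor in this product. Hence $O^\dagger\xi=0$ and $\langle\xi|O^\dagger c_j|\xi\rangle=\{O^\dagger,c_j\}$. This gives (b).

In (c), the leading term contributes zero, because it commutes with the particle number in $J$. Conjugate the remaining terms by $e^\Phi$, where

$$\Phi=\sum_x\min\{r-1,\,({\rm dist}(x,J)-1)_+\}\,(n_{xa}+n_{xb}).$$

The insertions are unchanged. In $\mathcal L_{\rm out}$, only $O(r)$ hopping terms change, each by $O(1)$. The conjugated remainder of $\rho_*$ therefore has trace norm at most $C_R\tau e^{Cr\tau}$. The same conjugation multiplies $O^\dagger Y\Pi$ by $e^{-(r-1)}$. Taking $\tau$ small proves (c). ∎

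*Proof of the lower bound.* Measure time $s$ from $\tau$. For each mode $j=(x,a)$ or $(x,b)$, define

$$\Omega(s)=e^{s\mathcal L}(\Pi\rho_*O^\dagger),\qquad u_j(s)={\rm Tr}[c_j\Pi\,\Omega(s)] .$$

The parity factor makes $c_j\Pi$ live in a single cell. Equation (2) gives the exact equation

$$i\dot u=h_{\rm eff}u+U\zeta,\qquad\zeta_x^a={\rm Tr}[n_{xb}a_x\Pi\Omega],\quad\zeta_x^b={\rm Tr}[n_{xa}b_x\Pi\Omega].\tag{C1}$$

*Step 1: the total effect of collisions.* We claim that for $t\ge R$,

$$\int_0^t\sum_x\big(|\zeta_x^b|+t^{-1/2}|\zeta^a_x|\big)\,ds\le CR^{0.49},\tag{C2}$$

with $C$ independent of $R$, $\tau$, and $t$. Put $r={\rm dist}(x-vs,J)$, and call the region $r\le(1+s)^{0.51}$ the cone.

Outside the cone, we approximate the evolved observables in $\zeta_x$ by operators living at distance at least $r/2$ from $J$, and apply Lemma 2(c). Let $C_2$ be a large constant.

- For $r>C_2(1+s)$, Eq. (B2) gives $|\zeta_x|\le Ce^{-cr}$.
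- For the remaining $O(1+s)$ cells and large $s$, Theorem 3 with $\epsilon=0.005$ gives $|\zeta_x|\le e^{-r/4}+O(s^{-\infty})$. For bounded $s$ we use $|\zeta_x|\le C$.

The exterior thus contributes at most a constant.

Inside the cone, use Eq. (B1) with $\Psi=\Pi\rho_*^{1/2}$ and $\Psi'=O\rho_*^{1/2}$. Take $Y_1=a_xb_x\Pi$, and $Y_2=a_x$ or $b_x$. This gives

$$|\zeta_x^b|+t^{-1/2}|\zeta_x^a|\le\sqrt{2d_x\big(\|\alpha_x'\|^2+\|\beta_x'\|^2/t\big)}.\tag{C3}$$

Unprimed quantities refer to the evolution of $\rho_*$, and primed ones to that of $O\rho_*O^\dagger$. Lemma 1 applies to both.

For $s\le T_1=R^{0.95}$, take the window with plateau $J$ and scale $\ell=(1+T_1)^{0.51}$. It is bounded below on the cone. By Lemma 2(a), both initial states have $\|\psi(0)\|_w^2\le3+C\ell$. Lemma 1(a) bounds this contribution by $C\ell\le CR^{0.49}$.

For $s\in[T,2T]$ with $T=2^iT_1\le t$, take $\ell=\sqrt T$ and a plateau covering the cone. Then $M\le C(R+T^{0.51})$. Equation (C3) and Lemma 1(b,d) bound this contribution by

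$$C\Big(\int_T^{2T}d_w\,ds\Big)^{1/2}\Big(\int_T^{2T}D'\,ds\Big)^{1/2}\le C(R+T^{0.51})\,T^{-7/13}.$$

Since $7/13>0.51$, the sum over $i\ge0$ converges. It is at most $C(RT_1^{-7/13}+1)\le CR^{0.49}$. This proves Eq. (C2).

*Step 2: survival of the dark amplitude.* At $k_0$, the eigenvalue $-g(k_0)$ of $h_{\rm eff}$ is simple. Nearby there is therefore a left eigenvector $(z_k,1)$ with $z_k=O(k-k_0)$. Its eigenvalue is $\omega_k=-g+z_kf$, so ${\rm Im}\,\omega_k=O((k-k_0)^2)$. Set

$$F_k(s)=\sum_xe^{-ikx}\big(u^b_x+z_ku_x^a\big),\qquad|k-k_0|\le t^{-1/2}.$$

For these momenta, $|e^{\pm i\omega_ks}|\le C$ when $s\le t$. By Lemma 2(b,c), $|F_k(0)|\ge\sqrt R-C$ once $t$ is large enough, depending on $R$. Equations (C1) and (C2) now give

$$|F_k(t)|\ge c\,\big(\sqrt R-CR^{0.49}\big).$$

Fix $R$ so large that the bracket exceeds one. This is possible for every $U$, and it also fixes $\tau$ and $p_0$. Plancherel's identity yields

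$$\sum_j|u_j(t)|^2\ge c\,t^{-1/2}.\tag{C4}$$

*Step 3: from amplitudes to density.* Take $\lfloor L/R\rfloor$ disjoint translates $J_i$ of $J$, with corresponding operators $O_i$, event indicators $\chi_i$, and amplitudes $u^{(i)}$. Let $\phi$ be the normalized trajectory state at time $\tau$, and let $\mathbb E$ average over jump records. With $Y_j=e^{t\mathcal L^\dagger}(c_j\Pi)$,

$$p\,u_j^{(i)}(t)=\mathbb E\,\langle\chi_iO_i\phi,\;Y_j\Pi\phi\rangle .$$

The modes $O_i$ are orthonormal, so $\|\sum_iz_i\chi_iO_i\|\le\|z\|_2$ for every record and every coefficient vector $z$. By duality,

$$p^2\sum_i|u_j^{(i)}(t)|^2\le\mathbb E\|Y_j\Pi\phi\|^2\le\langle c_j^\dagger c_j\rangle_{t+\tau}.$$

The last step uses the definite parity of $\phi$ and the Kadison-Schwarz inequality $Y_j^\dagger Y_j\le e^{t\mathcal L^\dagger}(c_j^\dagger c_j)$. The expectation on the right is the unconditioned one, evolved from the filled state.

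Sum over $j$, use Eq. (C4), and divide by $L$. As $L\to\infty$, we obtain

$$n(t+\tau)\ge c\,p_0^2\,R^{-1}\,t^{-1/2}$$

for all sufficiently large $t$. Since $R$, $\tau$, and $p_0$ do not depend on $t$, Theorem 1 follows. ∎
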